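\documentclass[10pt,twoside]{article}
\usepackage{amssymb,latexsym,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conj}{Conjecture}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of the H\'enon-Lane-Emden conjecture in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note is about the H\'enon-Lane-Emden system
\[
\left\{\begin{array}{rcl}
-\Delta u&=&|x|^a v^p \quad\text{in } \R^N,\\
-\Delta v&=&|x|^b u^q \quad\text{in } \R^N,
\end{array}\right.
\]
with $p,q>0$, $pq>1$ and $a,b\ge0$. Fazly and Ghoussoub, and independently Phan, proved that for $N=3$ it has no bounded positive solution if $\frac{N+a}{p+1}+\frac{N+b}{q+1}>N-2$. We give a short and self-contained proof, which does not use boundedness. When the Pohozaev identity on a ball is written with Newtonian potentials, the singular part of the interaction between the ball and its exterior has a sign and can be dropped. What remains involves no derivatives and is controlled by averaging over the radius.
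\end{abstract}

\section{Introduction and main results}

The subject of this note is the weighted system
\begin{equation}\label{sys}
\left\{\begin{array}{rcl}
-\Delta u&=&|x|^a v^p \quad\text{in } \R^N,\\
-\Delta v&=&|x|^b u^q \quad\text{in } \R^N,
\end{array}\right.
\end{equation}
where $N\ge3$, $p,q>0$, $pq>1$ and $a,b\ge0$. Solutions are classical. By the strong maximum principle, a non-negative solution is either $(0,0)$ or positive in both components. The expected Liouville theorem for \eqref{sys} is known as the {\it H\'enon-Lane-Emden conjecture}.

\begin{conj}
System \eqref{sys} admits no positive solution when
\begin{equation}\label{curve}
\frac{N+a}{p+1}+\frac{N+b}{q+1}>N-2.
\end{equation}
\end{conj}

Bidaut-V\'eron and Giacomini \cite{bvg} showed that positive radial solutions exist exactly when \eqref{curve} fails, so the condition cannot be relaxed. For $a=b=0$ and $N=3$, the conjecture was proved by Serrin and Zou \cite{sz} under a growth assumption, and by Pol\'a\v{c}ik, Quittner and Souplet \cite{pqs} in general. Souplet \cite{so} then obtained the case $a=b=0$, $N=4$.

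\subsection{Liouville theorems in dimension three}

In the presence of weights, Phan and Souplet \cite{ps} treated bounded solutions of the scalar equation in $\R^3$. The corresponding statement for the system is the first theorem of \cite{fg}.

\medskip
\noindent{\bf Theorem A. (Fazly-Ghoussoub \cite{fg}, Phan \cite{phan})}\quad
{\it If $N=3$ and \eqref{curve} holds, then no positive solution of \eqref{sys} is bounded.}
\medskip

The proof in \cite{fg} bounds the boundary terms of the Pohozaev identity, which contain products of first derivatives of $u$ and $v$. It does so with $W^{2,1+\epsilon}$ estimates, an interpolation inequality, Sobolev embeddings on $S^2$ and a radius chosen outside six exceptional sets. Boundedness is needed to pass from the exponent $1$ to $1+\epsilon$. Li and Zhang \cite{lz} removed this hypothesis, using scale invariance together with Sobolev embeddings on the sphere. A recent preprint covers every dimension.

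\medskip
\noindent{\bf Theorem B. (OpenAI \cite{oai})}\quad
{\it Conjecture 1 is true for all $N\ge3$.}
\medskip

The proof of Theorem B, which also allows negative weights, cuts the level sets of the right-hand sides into intervals on parallel lines. It compares these intervals in pairs, averages over small caps of directions, and absorbs the errors into a localized energy. See \cite{llz} for a refinement and a fractional version.

Our purpose is to show that none of this machinery is needed for Theorem A, even without boundedness.

\begin{thm}\label{main}
Let $N=3$, $a,b\ge0$, $p,q>0$ and $pq>1$. If \eqref{curve} holds, then \eqref{sys} has no positive solution, bounded or not.
\end{thm}

The statement is that of \cite{lz} for non-negative weights, and our contribution is the proof. It uses only textbook facts on harmonic functions and Newtonian potentials, the divergence theorem and Minkowski's inequality.

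\subsection{On the method of proof}

Combining a Pohozaev identity \cite{m} with $L^1$ bounds on a well-chosen sphere is the strategy of \cite{sz,so}. The $L^1$ bounds of Lemma \ref{mass} are known \cite{sz,mp,as}, and we derive them from the potentials essentially as in \cite[Section 2]{oai}. Writing the Pohozaev identity as a double integral is customary for integral systems (see for example \cite{v}), and a version with a smooth cutoff is in \cite[Section 3]{oai}. The last step, from a universal local bound to non-existence by dilation, is also found in \cite{li,oai}.

The simplification comes from Lemmas \ref{poho} and \ref{average}. We keep a sharp cutoff and observe that
\begin{equation}\label{sign}
2\,x\cdot(x-y)=|x-y|^2+|x|^2-|y|^2\le|x-y|^2\qquad\text{whenever } |x|\le|y|.
\end{equation}
This eliminates all derivatives from the boundary terms. A term with the same favourable sign appears in \cite{oai}, where the main work is to show that it absorbs the remaining boundary terms. In $\R^3$ it can be thrown away, because those terms are bounded on some sphere by a direct computation with the kernel $|x-y|^{-1}$.

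\section{Proof in the case of dimension three}

In this section $N=3$ and $(u,v)$ is a positive solution of \eqref{sys}. We write $B_r$ for the ball of radius $r$ about the origin and $S_r$ for its boundary. The letter $C$ denotes positive constants that depend on $p,q,a,b$ but {\it not on the solution}. Put
\[
f:=\frac{|x|^av^p}{4\pi},\qquad g:=\frac{|x|^bu^q}{4\pi},\qquad M(h):=\int_{\R^3}\frac{h(y)}{1+|y|}\,dy .
\]
The first lemma identifies $u$ and $v$ as potentials and bounds their sources.

\begin{lemma}\label{mass}
For all $x\in\R^3$,
\begin{equation}\label{rep}
u(x)=\int_{\R^3}\frac{f(y)}{|x-y|}\,dy,\qquad v(x)=\int_{\R^3}\frac{g(y)}{|x-y|}\,dy .
\end{equation}
Moreover, $M(f)+M(g)\le C$.
\end{lemma}

\noindent{\bf Proof:} The function $w_k(x):=\int_{B_k}f(y)|x-y|^{-1}dy$ is continuous and vanishes at infinity, and $u-w_k$ is superharmonic in $\R^3$ and harmonic in $B_k$. By the minimum principle, $u-w_k\ge0$. As $k\to\infty$, these differences decrease to a non-negative harmonic function on $\R^3$, which is constant by Liouville's theorem. The same applies to $v$, so \eqref{rep} holds up to non-negative additive constants. If the constant for $u$ were positive, then $g\ge c|y|^b$ for some $c>0$, and $v(0)\ge\int g(y)|y|^{-1}dy=\infty$. Hence it is zero, and likewise for $v$.

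In particular $0<M(f)\le u(0)$ and $0<M(g)\le v(0)$. For $x\in B_1$ we have $|x-y|\le1+|y|$, so $u\ge M(f)$ and $v\ge M(g)$ on $B_1$. Therefore
\[
M(g)\ge\frac12\int_{B_1}g\ge\frac{M(f)^q}{2(3+b)},\qquad
M(f)\ge\frac12\int_{B_1}f\ge\frac{M(g)^p}{2(3+a)} .
\]
Thus $M(f)^{pq}\le CM(f)$ and $M(g)^{pq}\le CM(g)$, and the bound follows from $pq>1$.
\hfill$\Box$

\medskip
Next we introduce the interaction of $f$ and $g$ inside $B_r$, and their interaction across $S_r$:
\[
I(r):=\int_{|x|<r}\int_{|y|<r}\frac{f(x)g(y)}{|x-y|}\,dy\,dx,\qquad
J(r):=\int_{|x|<r}\int_{|y|>r}\frac{f(x)g(y)+g(x)f(y)}{|x-y|}\,dy\,dx .
\]
Both are finite by \eqref{rep}, and $I$ is positive and increasing. Condition \eqref{curve} says that the number
\[
\delta:=\frac{3+a}{p+1}+\frac{3+b}{q+1}-1
\]
is positive.

\begin{lemma}\label{poho}
(A Pohozaev inequality without derivatives). For every $r>0$,
\[
\delta\, I(r)\le\frac12J(r)+r\int_{S_r}\left(\frac{fv}{p+1}+\frac{gu}{q+1}\right).
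\]
\end{lemma}

\noindent{\bf Proof:} Since $f$ and $g$ are continuous and $M(f),M(g)$ are finite, $\int(f+g)(y)|x-y|^{-2}dy$ is locally bounded in $x$. So \eqref{rep} can be differentiated under the integral sign, and the double integrals below converge absolutely. Integrate the identity
\[
\operatorname{div}(fv\,x)=(3+a)fv+(p+1)f\,x\cdot\nabla v
\]
over $B_r$, insert $\nabla v(x)=-\int g(y)\frac{x-y}{|x-y|^3}\,dy$, and add the analogous formula for $gu$. This gives
\begin{align*}
\frac{3+a}{p+1}\int_{B_r}fv+\frac{3+b}{q+1}\int_{B_r}gu
&=r\int_{S_r}\left(\frac{fv}{p+1}+\frac{gu}{q+1}\right)\\
&\quad+\int_{|x|<r}\int_{\R^3}\big(f(x)g(y)+g(x)f(y)\big)\frac{x\cdot(x-y)}{|x-y|^3}\,dy\,dx .
\end{align*}
By \eqref{rep}, each of $\int_{B_r}fv$ and $\int_{B_r}gu$ is at least $I(r)$, so the left side is at least $(1+\delta)I(r)$. In the double integral, the region $|y|<r$ contributes exactly $I(r)$: exchange $x$ and $y$ in the second product and use $x\cdot(x-y)+y\cdot(y-x)=|x-y|^2$. The region $|y|>r$ contributes at most $\frac12J(r)$, by \eqref{sign}.
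\hfill$\Box$

\medskip
The quantities on the right of this inequality are controlled on average.

\begin{lemma}\label{average}
We have
\[
\int_1^2\Big(J(r)+\|u\|_{L^{q+1}(S_r)}+\|v\|_{L^{p+1}(S_r)}\Big)\,dr\le C .
\]
\end{lemma}

\noindent{\bf Proof:} Fix $x\in B_2$ and $y\in\R^3$. The set of $r\in(1,2)$ with $|x|<r<|y|$ has length at most $\min\{1,|x-y|\}$, and
\[
\frac{\min\{1,|x-y|\}}{|x-y|}=\frac1{\max\{1,|x-y|\}}\le\frac4{1+|y|}\le\frac{12}{(1+|x|)(1+|y|)} .
\]
Tonelli's theorem therefore gives $\int_1^2J(r)\,dr\le24\,M(f)M(g)$.

Now let $t=q+1$ and $1<r<2$. For $x\in S_r$ we have $|x-y|\ge\big|r-|y|\big|$. Together with Newton's formula $\int_{S_r}|x-y|^{-1}d\sigma(x)=4\pi r^2/\max\{r,|y|\}$, this yields
\[
\left(\int_{S_r}\frac{d\sigma(x)}{|x-y|^t}\right)^{1/t}\le C\,(1+|y|)^{-\frac1t}\,\big|r-|y|\big|^{\frac1t-1}.
\]
The exponent $\frac1t-1$ lies in $(-1,0)$. Hence $\int_1^2\big|r-|y|\big|^{\frac1t-1}dr\le C(1+|y|)^{\frac1t-1}$: the integral is bounded for $|y|\le3$, while $\big|r-|y|\big|\ge\frac14(1+|y|)$ for $|y|>3$. Applying Minkowski's integral inequality to \eqref{rep}, we obtain
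\[
\int_1^2\|u\|_{L^t(S_r)}\,dr\le\int_{\R^3}f(y)\int_1^2\left(\int_{S_r}\frac{d\sigma(x)}{|x-y|^t}\right)^{1/t}dr\,dy\le C\,M(f).
\]
In the same way $\int_1^2\|v\|_{L^{p+1}(S_r)}\,dr\le C\,M(g)$. Lemma \ref{mass} completes the proof.
\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{main}:} Suppose that $\delta>0$ and that a positive solution exists.

\medskip
\noindent{\bf Step 1.} A universal bound. By Lemma \ref{average}, there is a radius $r\in(1,2)$ at which $J(r)$, $\|u\|_{L^{q+1}(S_r)}$ and $\|v\|_{L^{p+1}(S_r)}$ are all at most $C$. On $S_r$ we have $fv\le2^av^{p+1}$ and $gu\le2^bu^{q+1}$. Since $\delta>0$, Lemma \ref{poho} gives
\begin{equation}\label{universal}
I(1)\le I(r)\le C ,
\end{equation}
with the same constant for every positive solution.

\medskip
\noindent{\bf Step 2.} Dilation. Set
\[
\alpha:=\frac{a+2+p(b+2)}{pq-1},\qquad\beta:=\frac{b+2+q(a+2)}{pq-1},
\qquad\text{so that}\qquad
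\alpha+\beta-1=\frac{(p+1)(q+1)}{pq-1}\,\delta>0 .
\]
Because $p\beta=\alpha+a+2$ and $q\alpha=\beta+b+2$, the pair $\big(R^\alpha u(Rx),R^\beta v(Rx)\big)$ is a positive solution for each $R>0$. Its sources are $R^{\alpha+2}f(Rx)$ and $R^{\beta+2}g(Rx)$. After a change of variables, \eqref{universal} for this pair reads $R^{\alpha+\beta-1}I(R)\le C$. Consequently
\[
0<I(1)\le I(R)\le C\,R^{1-\alpha-\beta}\qquad\text{for all } R\ge1,
\]
which is false for large $R$.
\hfill$\Box$

\medskip
\noindent{\bf Remark:} The same proof covers $a,b>-2$ and positive solutions in $C(\R^3)\cap C^2(\R^3\setminus\{0\})$. Only the origin needs attention. In Lemma \ref{mass}, $w_k$ is still continuous, since $f\in L^s_{loc}$ for some $s>\frac32$, so the singularity of the harmonic function $u-w_k$ at $0$ is removable. In Lemma \ref{poho}, integrate over $B_r\setminus B_\epsilon$; the terms on $S_\epsilon$ are $O(\epsilon^{3+a}+\epsilon^{3+b})$. The double integrals still converge absolutely, because $f+g=O(|y|^{-2})$ near $0$ and $|x|\int_{\R^3}|y|^{-2}|x-y|^{-2}dy$ is a finite constant.

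\end{document}
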